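\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\vt}{\mathbin{\overline\otimes}}

\begin{document}

\title[Quantum invariant matrices without moments]{Quantum invariant matrices: a sharp finite de Finetti theorem without moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran and Speicher proved that infinite matrices with bounded entries are invariant under conjugation by the free orthogonal groups exactly when they are free, with amalgamation, from the constant matrices. We prove a version for matrices of finite size $N$, with no assumption on moments. On words of length $k$, the $n\times n$ corner is free from the constant matrices up to an error of order $\frac1{nN}+\frac{k}{(nN)^2}$, and this is optimal in all three parameters. It follows that the characterization of infinite invariant families holds for unbounded entries. We obtain the corresponding results for the free hyperoctahedral groups.
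\end{abstract}

\maketitle

\section{Introduction}

The classical theory of distributional symmetries needs no integrability. De Finetti's theorem on exchangeable sequences applies to arbitrary random variables, and so does its extension to arrays \cite{ald}. Nor is the theory confined to infinite families: Diaconis and Freedman \cite{df} found the optimal rate at which a short piece of a finite exchangeable sequence approaches a mixture of i.i.d.\ sequences, uniformly over bounded measurable test functions.

In free probability the symmetries are quantum groups, as K\"ostler and Speicher discovered \cite{ks}. Matrices were treated by Curran and Speicher \cite{cs}. Their main theorem concerns a self-adjoint family of \emph{infinite} matrices with \emph{bounded} entries in a W$^*$-probability space $(M,\varphi)$. Such a family is invariant under conjugation by the free orthogonal groups $O_n^+$ if and only if, for some $\mc B\subset M$, each $n\times n$ corner is free from $M_n(\mc B)$ with amalgamation over $\mc B$. This is equivalent to an operator-valued, uniform version of the $R$-cyclicity of \cite{nss}. They prove a similar theorem for the free hyperoctahedral groups $H_n^+$.

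In this paper we remove both restrictions. By a \emph{family of size $N$} we mean a tuple $X=(X_1,\dots,X_s)$ of self-adjoint operators affiliated with $M_N(M)$. We call it invariant if its resolvents are invariant in the sense of \cite{cs}, and we assume that their entries generate $M$. The state $\varphi$ need not be a trace. The failure of freeness is measured by the \emph{defect} $\df_k$, the supremum of the norms of the expectations of alternating products of at most $k$ centered contractions. Precise definitions are in Section \ref{sec:prelim}. Our main result is the following.

\begin{maintheorem}\label{finite}
Let $N\ge4$, $2\le n\le N$ and $k\geq4$. Let $X$ be an $O_N^+$-invariant family of size $N$, with fixed point algebra $\mc B$. Let $\mc X_n\subset M_n(M)$ be the von Neumann algebra generated by the upper left $n\times n$ corners of the elements of $W^*(X,\mc B)$. Then
\[
\df_k\bigl(\mc X_n,M_n(\mc B)\mid\mc B\bigr)\le\frac{6}{nN}+\frac{18k}{(nN)^2}.
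\]
Conversely, for all such $k,n,N$ there is an invariant family with bounded entries, in a tracial W$^*$-probability space, for which
\[
\df_k\bigl(\mc X_n,M_n(\mc B)\mid\mc B\bigr)\ge\frac1{50}\min\Bigl\{1,\ \frac1{nN}+\frac{k}{(nN)^2}\Bigr\}.
\]
\end{maintheorem}

Thus the error stays of order $1/(nN)$ for all words of length up to $nN$, and the length at which freeness can first break down is of order $(nN)^2$. As in \cite{df}, the estimate is uniform over bounded measurable functions of the corner.

An \emph{infinite family} is a sequence of families $X^{(n)}$ of size $n$, each a corner of the later ones. For a trace this allows arbitrary affiliated operators as entries. Letting $N\to\infty$ gives the next theorem, which for bounded entries recovers \cite[Theorem 1]{cs}.

\begin{maintheorem}\label{infinite}
For an infinite family $X$, not necessarily bounded, the following are equivalent:
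\begin{enumerate}
\item $X$ is $O^+$-invariant.
\item For some $\varphi$-preserving conditional expectation $E$ onto a W$^*$-subalgebra $1\in\mc B\subset M$, the resolvents of each $X^{(n)}$ are uniformly $R$-cyclic with respect to $E$.
\item For some such $E$ and $\mc B$, each $W^*(X^{(n)},\mc B)$ is free from $M_n(\mc B)$ with amalgamation over $\mc B$.
\end{enumerate}
\end{maintheorem}

One cannot reduce this to the bounded case by truncating the corners, since bounded functions of the $X^{(n)}$ are not the corners of one infinite matrix. There are many new examples: every freely infinitely divisible law, for instance the Cauchy law, is the law of a diagonal entry (Example \ref{ex:id}).

For $H^+$ the amalgamation is over the algebra $\mc D$ of diagonal matrices with entries in $\mc B$, and $N$ takes the place of $nN$. Part (2) below extends \cite[Theorem 3]{cs}.

\begin{maintheorem}\label{hyper}\hfill
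\begin{enumerate}
\item Let $k,N\ge4$. If $X$ is an $H_N^+$-invariant family of size $N$ with fixed point algebra $\mc B$, then
\[
\df_k\bigl(W^*(X,\mc D),M_N(\mc B)\mid\mc D\bigr)\le\frac4N+\frac{8k}{N^2}.
\]
For some bounded tracial invariant family this defect is at least $\frac1{50}\min\{1,\frac1N+\frac k{N^2}\}$.
\item An infinite family, not necessarily bounded, is $H^+$-invariant if and only if, for some $\varphi$-preserving conditional expectation $E$ onto a W$^*$-subalgebra, the resolvents of each $X^{(n)}$ are $R$-cyclic with respect to $E$ and their determining series is invariant under quantum permutations.
\end{enumerate}
\end{maintheorem}

The closest earlier estimate is the asymptotic infinitesimal freeness theorem of \cite{cs1}, from which the order $N^{-2}$ for $n=N$ and fixed $k$ originates. That asymptotic freeness offers a route to the bounded case of Theorem \ref{infinite} was pointed out in \cite[Section 7]{cs}. For finite invariant \emph{sequences} there are moment estimates in \cite[Theorem 4.8]{bcs} and cumulant characterizations in \cite{wang}. These works rest on the Weingarten formula, which treats polynomials of a fixed degree. The algebra $\mc X_n$ contains polynomials of every degree, so we argue on Hilbert space instead. We split the $L^2$-space of the quantum group into layers, in such a way that an alternating word moves a vector outwards one layer at a time, with a small amplitude of reflection at each step.

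Section \ref{sec:prelim} fixes notation and reduces the finite theorems to statements about the Haar state. Section \ref{sec:words} contains general upper and lower estimates for alternating words. Theorem \ref{finite} is proved in Section \ref{sec:o}, and Theorem \ref{hyper}(1) in Section \ref{sec:h}. Infinite families are treated in Section \ref{sec:inf}, and Section \ref{sec:end} has some concluding remarks.

\section{Notations and Preliminaries}\label{sec:prelim}

We write $M_n=M_n(\C)$, with matrix units $e_{ij}$. The unnormalized and normalized traces, or partial traces over $M_n$, are $\Tr$ and $\tr$. For a projection $P$ we put $P^\perp=1-P$. Throughout, $N\ge4$.

\subsection{Free probability}

\begin{definition}
Let $\mc A_1,\mc A_2$ be von Neumann subalgebras of an algebra with a conditional expectation $E_{\mc D}$ onto $\mc D\subset\mc A_1\cap\mc A_2$. An element is \emph{centered} if $E_{\mc D}$ vanishes on it. We set
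\[
\df_k(\mc A_1,\mc A_2\mid\mc D)=\sup\|E_{\mc D}[C_1\cdots C_l]\|,
\]
where $1\le l\le k$ and the $C_j$ are centered contractions taken alternately from the two algebras.
\end{definition}

Freeness with amalgamation over $\mc D$ means that all the defects vanish.

Given a conditional expectation $E:M\to\mc B$, we use $E\circ\tr$ as the expectation of $M_n(M)$ onto $\mc B$. The expectation onto the diagonal matrices over $\mc B$ applies $E$ to the diagonal entries. Matrices $(x^{(r)}_{ij})\in M_n(M)$ are \emph{$R$-cyclic} if the $\mc B$-valued free cumulants
\[
\kappa_E\bigl[x^{(r_1)}_{i_kj_1}b_1,\ x^{(r_2)}_{i_1j_2}b_2,\dots,x^{(r_k)}_{i_{k-1}j_k}b_k\bigr],\qquad b_l\in\mc B,
\]
vanish for $\mathbf i\ne\mathbf j$. The remaining values $c(\mathbf i)$ form the \emph{determining series}. The matrices are \emph{uniformly} $R$-cyclic if each function $c$ is constant. The series is \emph{invariant under quantum permutations} if each $c$ is an $S_n^+$-fixed vector with coefficients in $\mc B$. We need the following algebraic facts.

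\begin{theorem}[{\cite[3.6, 3.9, 5.1, 6.4]{cs}}]\label{csfacts}
A finite family in $M_n(M)$ is $R$-cyclic (resp.\ uniformly $R$-cyclic) if and only if it is free from $M_n(\mc B)$ over the diagonal matrices with entries in $\mc B$ (resp.\ over $\mc B$). If $E$ preserves $\varphi$, a uniformly $R$-cyclic family is $O_n^+$-invariant, and an $R$-cyclic family whose determining series is invariant under quantum permutations is $H_n^+$-invariant. \qed
\end{theorem}

\subsection{Quantum invariant families}\label{sec:model}

The algebra $C(O_N^+)$ is universally generated by the self-adjoint entries of a unitary matrix $u=(u_{ai})$. For $H_N^+$ one requires in addition that distinct entries of a row, or of a column, have product zero. For $S_N^+$ the entries are projections. Let $G_N$ be $O_N^+$ or $H_N^+$. Its Haar state $h$ is a trace, and $L^\infty(G_N)$ is the associated von Neumann algebra.

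Matrices $Y_r\in M_N(M)$ are \emph{$G_N$-invariant} if
\[
(\varphi\otimes\id)\bigl(f(u^tYu)\bigr)=\varphi\bigl(f(Y)\bigr)1
\]
for every polynomial $f$ in the entries. Here $(u^tYu)_{ij}=\sum_{a,b}y_{ab}\otimes u_{ai}u_{bj}$.

\begin{definition}
A family $X$ of size $N$ is \emph{$G_N$-invariant} if its resolvents $(X_r\pm\mathrm i)^{-1}$ are. An \emph{infinite family} is a sequence of families $X^{(n)}$ of size $n$ such that, for $n\le N$, $X_r^{(n)}$ is the closure of the compression of $X_r^{(N)}$ to the first $n$ coordinates. It is \emph{$G$-invariant} if $X^{(N)}$ is $G_N$-invariant for all $N\ge4$. In both cases $M$ is assumed to be generated by the entries of all the resolvents.
\end{definition}

For an invariant family of size $N$, \cite[Section 4]{cs} provides a normal $\varphi$-preserving coaction $\alpha:M\to M\vt L^\infty(G_N)$ with $\alpha(Y)=u^tYu$ for the resolvents, and hence for all $Y\in W^*(X)$. Every finite subset of $W^*(X)$ is therefore invariant. The same reasoning starts equally well from bounded invariant $X_r$, so for bounded matrices, split into real and imaginary parts, our definition agrees with that of \cite{cs}. The expectation onto the \emph{fixed point algebra} $\mc B=\{b:\alpha(b)=b\otimes1\}$ is $E=(\id\otimes h)\alpha$.

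We now pass to a universal model. For $O_N^+$ let $2\le n\le N$ and $D=\C1\subset M_n$. For $H_N^+$ let $n=N$, let $D\subset M_N$ be the diagonal, and write $\mc X_N=W^*(X,\mc D)$. Consider the rows $v_a=(u_{a1},\dots,u_{an})$ and the algebra
\[
\mc P=W^*\bigl(D,\ v_a^*v_b:1\le a,b\le N\bigr)\subset M_n(L^\infty(G_N)).
\]
Let $\tau$ be the trace-preserving expectation of $M_n(L^\infty(G_N))$ onto $D$. A \emph{$\mc P$-letter} is a contraction in $B(K)\vt\mc P$, for some Hilbert space $K$, on which $\id\otimes\tau$ vanishes. An \emph{$M_n$-letter} is defined likewise, and a \emph{word} is an alternating product of letters. Coefficients in $B(K,K')$ are allowed, since they can be regarded as acting on a direct sum.

\begin{lemma}\label{model}
The defect in Theorem \ref{finite} or \ref{hyper}(1) is at most the supremum of $\|(\id\otimes\tau)(w)\|$ over words $w$ of length at most $k$. For each such word with $\dim K<\infty$, some bounded tracial invariant family has defect at least $\|(\id\otimes\tau)(w)\|$.
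\end{lemma}

\begin{proof}
The coaction sends the $n\times n$ corner of $Y\in W^*(X,\mc B)$ to $\sum y_{ab}\otimes v_a^*v_b$. So it maps $\mc X_n$ into $M\vt\mc P$ and $M_n(\mc B)$ into $M\otimes M_n$. As $(\id\otimes\tau)\alpha$ is the expectation of $M_n(M)$ onto $\mc B\otimes D$, the first claim follows.

For the second, take the real and imaginary parts of the matrices $x\otimes u^te_{ab}u$, where $x$ runs over a basis of $B(K)$, with the state $\tr\otimes h$. They are invariant because $h$ is. Here $\mc B=B(K)$ and $\mc X_n=B(K)\otimes\mc P$.
\end{proof}

The first claim uses only the coaction on $M$, and not the assumption that $X$ generates $M$.

\subsection{Representations of $O_N^+$}

Let $H_r\subset(\C^N)^{\otimes r}$ consist of the tensors killed by the contraction of any two adjacent legs. By \cite{ban1} these spaces carry the irreducible representations of $O_N^+$, and $\C^N\otimes H_r\simeq H_{r+1}\oplus H_{r-1}$, with $H_{-1}=0$. Put
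\[
q_0=0,\qquad q_{r+1}=\frac1{N-q_r},\qquad q=\frac1{N-1}.
\]
Then $q_r\le q\le1/3$ and $q_{r+1}=\dim H_r/\dim H_{r+1}$. On any graded space, $Q$ denotes multiplication by $q_r$ in degree $r$.

Define $\lambda_a$ on $\mc F=\bigoplus_rH_r$ by letting $\lambda_a\xi$ be the projection of $e_a\otimes\xi$ onto $H_{r+1}$, for $\xi\in H_r$. The two intertwiners out of $\C^N\otimes H_r$ send $e_a\otimes\xi$ to $\lambda_a\xi$ and to $\lambda_a^*\xi$. We have
\begin{equation}\label{wenzl}
\lambda_a^*\lambda_b=\delta_{ab}-Q\lambda_a\lambda_b^*,\qquad\sum_a\lambda_a\lambda_a=0,\qquad\sum_a\lambda_a\lambda_a^*=1\ \text{ on }H_0^\perp.
\end{equation}
The first identity is Wenzl's recursion \cite{wen}; see also \cite{hn}. It gives $\sum_a\lambda_a^*\lambda_a=1/q_{r+1}$ on $H_r$.

The Peter--Weyl theorem identifies $L^2(O_N^+)$ with $\bigoplus_rH_r\otimes H_r$, the vector $\xi\otimes\eta$ corresponding to $\sqrt{\dim H_r}\sum\xi_{\mathbf a}\eta_{\mathbf i}u_{a_1i_1}\cdots u_{a_ri_r}$. In this standard picture, left multiplication is given on $H_r\otimes H_r$ by
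\begin{equation}\label{fock}
u_{ai}=\sqrt{q_{r+1}}\;\lambda_a\otimes\lambda_i+\sqrt{q_r}\;\lambda_a^*\otimes\lambda_i^*.
\end{equation}
Indeed, the raising part is read off from the normalization, and the lowering part is its adjoint.

\section{Estimates for alternating words}\label{sec:words}

The upper bounds will come from a filtration whose terms are invariant alternately under the two algebras. This is the pattern familiar from CMV matrices \cite{cmv}.

\begin{lemma}\label{layers}
Let $R_0,R_1,\dots$ be mutually orthogonal projections and $R_{\le t}=R_0+\dots+R_t$. Let $C_1,\dots,C_{2m-1}$ be contractions. Suppose that $C_j$ commutes with $R_{\le t}$ when $j-t$ is even, and that $\|R_tC_jR_t\|\le\delta$ when $j-t$ is odd. Then
\[
\|R_0C_{2m-1}\cdots C_1R_0\|\le\delta+(m-1)\delta^2.
\]
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be unit vectors in the range of $R_0$, and set $R_{\le-1}=0$. The vector $\xi_j=C_j\cdots C_1\xi$ is in the range of $R_{\le j}$. Since $C_j$ commutes with $R_{\le j-2}$, we have the orthogonal decomposition
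\[
R_{\le j-1}\xi_j=C_jR_{\le j-2}\xi_{j-1}+R_{j-1}C_jR_{j-1}\xi_{j-1}.
\]
Hence $\|R_{\le j-1}\xi_j\|^2\le j\delta^2$. The same holds for $\xi'_j=C_{2m-j}^*\cdots C_{2m-1}^*\xi'$. Finally
\[
\langle\xi'_{m-1},C_m\xi_{m-1}\rangle=\langle\xi'_{m-1},R_{m-1}C_mR_{m-1}\xi_{m-1}\rangle+\langle R_{\le m-2}\xi'_{m-1},C_mR_{\le m-2}\xi_{m-1}\rangle,
\]
and the two terms are bounded by $\delta$ and $(m-1)\delta^2$.
\end{proof}

To check the hypothesis for arbitrary operator coefficients we use complete positivity. We write $R$ also for $1_K\otimes R$.

\begin{lemma}\label{cp}
Let $R$ be a projection commuting with $D$.
\begin{enumerate}
\item If $x\mapsto R\bigl((1+\delta)\tau(x)-x\bigr)R$ is completely positive on a finite-dimensional algebra $\mc A\supset D$, then $\|RAR\|\le\delta\|A\|$ for all centered $A\in B(K)\otimes\mc A$.
\item For $\mc A=M_n$ acting on $\C^n\otimes H$, this hypothesis holds if $D=\C$ and $\Tr R\le(1+\delta)/n$, or if $D$ is the diagonal and $\Tr R\le1+\delta$.
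\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map sends $1$ to $\delta R$, so its completely bounded norm is at most $\delta$. It sends $A$ to $-RAR$.

(2) The Choi matrix $(Re_{ij}R)_{ij}$ equals $YY^*$, where $Y$ is the column $(Re_{i1})_i$, and $Y^*Y=e_{11}\otimes\Tr R$. So $YY^*\le\|\Tr R\|\,(\delta_{ij}R)_{ij}$. If $R$ commutes with the diagonal, then even $YY^*\le\|\Tr R\|\,(\delta_{ij}Re_{ii})_{ij}$. In each case this is at most $1+\delta$ times the Choi matrix of $x\mapsto R\tau(x)R$.
\end{proof}

Both lower bounds will follow from the next lemma. It assembles many paths, each reflected twice, into a single word.

\begin{lemma}\label{lower}
Let $1/\delta\ge3$ be an integer, and let $y,z\in M_n$ be unitaries such that $y,z,yz$ are centered. Let $K,K'$ be finite-dimensional, $W\in B(\C,K)\otimes\mc P$ a centered isometry, and $W'\in B(K,K')\otimes\mc P$ a centered partial isometry. Suppose that $W'W=0$ and that the range of $yW+\delta Wy$ lies in the initial space of $W'$. Then for each $k\ge4$ there is a word $w$ of length at most $k$, with finite-dimensional coefficients, such that
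\[
\|(\id\otimes\tau)(w)\|\ge\tfrac1{50}\min\{1,\delta+k\delta^2\}.
\]
\end{lemma}

\begin{proof}
Put $S=W^*yW$ and $T=W'yW$. The hypotheses give $W^*(yW+\delta Wy)=0$, and so
\[
S=-\delta y,\qquad T^*T=(yW+\delta Wy)^*(yW+\delta Wy)=1-\delta^2.
\]
The word $Sy^*=-\delta$ has length four. For $j\ge1$ let
\[
w_j=(T^*z^*)^j\,y^*S\,(zT)^j=-\delta(1-\delta^2)^j,
\]
where each $T$ adds a tensor factor $K'$ to the coefficient space and each $T^*$ removes the last one added. For $m\ge2$ we obtain
\begin{equation}\label{sum}
\sum_{j=1}^{m-1}w_{m-j}^*\,z\,w_j=(m-1)\delta^2(1-\delta^2)^m z.
\end{equation}
We claim that the left side is a single word of length $8m+7$.

Each summand consists of $2m+2$ blocks from $\{S,T,S^*,T^*\}$, separated by centered unitaries from $\{z,z^*,yz,(yz)^*\}$. Read the summands from right to left, and draw them as paths in a directed graph. They all start along the path $T,z,T,z,\dots$, which the $j$-th leaves with its block $S$, in position $j+1$. They all finish along the path $\dots,z^*,T^*,z^*,T^*$, which the $j$-th joins with its block $S^*$, in position $m+j+2$. In between we keep them disjoint. The graph has no other paths from start to finish, so \eqref{sum} is the product of its successive transition matrices.

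At a separating position the transition matrix is a direct sum of centered unitaries, hence an $M_n$-letter. At a block position it is a direct sum of blocks and of at most one copy of
\[
\begin{pmatrix}T\\S\end{pmatrix}=\begin{pmatrix}W'\\W^*\end{pmatrix}\,y\,W
\]
or of its adjoint. The column on the right is a contraction because $W'W=0$. So this transition matrix is a word of length three which begins and ends with a $\mc P$-letter. This proves the claim.

Multiplying by $z^*$, we get a word of length $8m+8$ equal to $(m-1)\delta^2(1-\delta^2)^m$. If $k\ge48$, take $m=\min\{\lfloor k/8\rfloor-1,\delta^{-2}\}$. Then $(1-\delta^2)^m\ge(8/9)^9>1/3$, and the value is at least $\min\{k\delta^2/48,1/4\}$. If $k<48$, then $\delta\geq k\delta^2/48$. In all cases we attain $\max\{\delta,\min\{k\delta^2/48,1/4\}\}$, which suffices.
\end{proof}

\section{The free orthogonal case}\label{sec:o}

In this section $a,b$ range over $1,\dots,N$, and $i,j$ over $1,\dots,n$ when used as coordinates. We regard $v_a$ as an operator from $\mc H=\C^n\otimes L^2(O_N^+)$ to $\mc H'=L^2(O_N^+)$. The first step is to find a large subspace of $\mc H$ to which every $\mc P$-letter has a small compression.

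\begin{definition}
A \emph{module} is a pair $\mc K,\mc K'$ of unitary representations of $O_N^+$, with operators $v_a:\mc K\to\mc K'$ such that $e_a\otimes\xi\mapsto v_a\xi$ is an intertwiner, $\sum v_a^*v_a=1$ and $\sum v_av_a^*=n$.
\end{definition}

Write $\mc K=\bigoplus H_r\otimes K_r$ and $\mc K'=\bigoplus H_r\otimes K'_r$. By Schur's lemma there are operators $L_\pm:K_r\to K'_{r\pm1}$ such that, on $H_r\otimes K_r$,
\begin{equation}\label{va}
v_a=\sqrt{q_{r+1}}\;\lambda_a\otimes L_++\sqrt{q_r}\;\lambda_a^*\otimes L_-.
\end{equation}
By \eqref{wenzl} the two relations become
\begin{equation}\label{rel}
L_+^*L_+=1-QL_-^*L_-,\qquad L_-L_-^*=n-QL_+L_+^*.
\end{equation}
In particular $\|L_+\|\le1$ and $L_-L_-^*\ge n-q$, whence
\begin{equation}\label{gap}
\operatorname{dist}(\omega,\ker L_-)^2\le\frac{\|L_-\omega\|^2}{n-q}.
\end{equation}
By \eqref{fock}, $(\mc H,\mc H')$ is a module for the representation on the first Peter--Weyl factors. Its multiplicity spaces are $\C^n\otimes\mc F$ and $\mc F$, and
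\[
L_+(e_i\otimes\eta)=\lambda_i\eta,\qquad L_-(e_i\otimes\eta)=\lambda_i^*\eta.
\]
Let $P$ be the projection of $\mc H$ onto $\bigoplus H_r\otimes(K_r\cap\ker L_-)$, and put
\[
\theta=\frac q{n-3q}=\frac1{n(N-1)-3}.
\]

\begin{proposition}\label{ground}
Every $\mc P$-letter $A$ satisfies $\|PAP\|\le\theta$.
\end{proposition}

\begin{proof}
In an arbitrary module, take $\omega\in K_r\cap\ker L_-$ and form the vectors
\[
\omega_0=\omega,\quad\omega_1=L_+\omega_0,\quad\omega_2=L_-^*\omega_1,\quad\omega_3=L_+\omega_2,\ \dots
\]
By \eqref{rel} and induction, the lowering operators $L_+^*$ and $L_-$ send $\omega_l$ to a multiple of $\omega_{l-1}$, with a coefficient depending only on $r,l,n,N$. So for any polynomial $f$ in the $v_a^*v_b$ and any $\xi\in H_r$,
\begin{equation}\label{univ}
f(\xi\otimes\omega)=\Phi_r(f)\xi\otimes\omega+\sum_{l\ge1}\xi_l\otimes\omega_{2l},
\end{equation}
where $\Phi_r(f)\in B(H_r)$ depends neither on $\omega$ nor on the module. For $l\ge1$ the vector $\omega_{2l}$ has degree greater than $r$ and is orthogonal to $\ker L_-$. On $\mc H$ we therefore have $PfP=\bigoplus_r\Phi_r(f)\otimes1$. Taking $r=0$ shows that the compression of $f$ to $\C^n\otimes1$ is a scalar, which must be $\tau(f)$.

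To estimate $\Phi_r$ we use a second module, $(\mc H\otimes H_r,\mc H'\otimes H_r)$ with the operators $v_a\otimes1$. The isometry $\xi\mapsto(e_1\otimes1)\otimes\xi$ on $H_r$ is an intertwiner. It thus has the form $\xi\mapsto\xi\otimes\omega$, with $\omega$ a unit vector in the multiplicity space of degree $r$, and it compresses $f\otimes1$ to $\tau(f)1$.

Now $v_a(e_1\otimes1)=u_{a1}$, and $e_a\mapsto\sqrt N\,u_{a1}$ is an isometric intertwiner. So the component of degree $r+1$ of $u_{a1}\otimes\xi$ has norm $N^{-1/2}\|\lambda_a\xi\|$. Comparison with \eqref{va} gives
\[
\|L_+\omega\|^2=\frac1{Nq_{r+1}}=1-\frac{q_r}N.
\]
By \eqref{rel}, $\|L_-\omega\|^2=1/N$ if $r\ge1$, while $L_-\omega=0$ if $r=0$. Write $\omega=\omega'+\omega''$ with $\omega'\in\ker L_-$ and $\omega''\perp\ker L_-$. By \eqref{gap},
\[
\epsilon_r:=\|\omega''\|^2\le\frac1{N(n-q)}.
\]
Apply \eqref{univ} to $\omega'$, with $f$ and with $f^*$. It shows that $f\otimes1$ has no matrix coefficients between $H_r\otimes\omega'$ and $H_r\otimes\omega''$. Hence
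\[
\tau(f)1=(1-\epsilon_r)\Phi_r(f)+\Theta_r(f),
\]
where $\Theta_r(f)=V^*(f\otimes1)V$ and $V\xi=\xi\otimes\omega''$. The map $\Theta_r$ is normal and completely positive on $\mc P$, of norm $\epsilon_r$. We conclude that
\[
PfP=\bigoplus_r\frac{\tau(f)1-\Theta_r(f)}{1-\epsilon_r}\otimes1,
\]
first for polynomials and then, by normality, for all $f\in\mc P$. Therefore
\[
\|PAP\|\le\sup_r\frac{\epsilon_r}{1-\epsilon_r}\le\frac1{N(n-q)-1}\le\theta.\qedhere
\]
\end{proof}

We next build the filtration of $\mc H$, working in its multiplicity spaces. All the subspaces below are closed and graded, and sums are taken degree by degree. Put $\Sigma_{-1}=0$. For $t\ge0$ let
\[
\Gamma_t=H_0+L_+(\C^n\otimes\Sigma_{t-1}),\quad
\Sigma_t=\sum_{l\ge0}(L_+L_-^*)^lL_+(\C^n\otimes\Gamma_t),\quad
\mc N_t=\C^n\otimes\Gamma_t+L_-^*\Sigma_t.
\]
These spaces increase with $t$, and $\Sigma_t=L_+\mc N_t$. Since $L_-^*\eta=\sum e_i\otimes\lambda_i\eta$, we have
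\[
\C^n\otimes\Gamma_t\subset\mc N_t\subset\C^n\otimes\Gamma_{t+1}.
\]
Let $\gamma_t,\sigma_t,\nu_t$ be the projections onto $\Gamma_t,\Sigma_t,\mc N_t$, and let $\nu_{-1}=0$.

\begin{lemma}\label{invariant}
We have $\sigma_tL_\pm=L_\pm\nu_t$.
\end{lemma}

\begin{proof}
It remains to show that $L_-\mc N_t\subset\Sigma_t$ and $L_+^*\Sigma_t\subset\mc N_t$. Suppose that $\lambda_i^*\Gamma_t\subset\Sigma_t$ for all $i$, as is the case for $t=0$. Then the two inclusions follow together by induction on the degree, from the identities
\[
L_+^*(L_+\xi)=\xi-QL_-^*L_-\xi\quad(\xi\in\mc N_t),\qquad L_-(L_-^*\eta)=n\eta-QL_+L_+^*\eta\quad(\eta\in\Sigma_t).
\]
For $\eta\in\Sigma_t$ we now know that $L_+^*\eta=\sum e_j\otimes\lambda_j^*\eta$ lies in $\mc N_t$, so $\lambda_j^*\eta\in\Gamma_{t+1}$. Thus $\lambda_i^*\lambda_j\eta=\delta_{ij}\eta-Q\lambda_i\lambda_j^*\eta$ lies in $\Sigma_{t+1}$. This is the supposition for $t+1$.
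\end{proof}

The two estimates in the next lemma feed into each other, so that they do not deteriorate with $t$.

\begin{lemma}\label{angles}
Let $\beta_t=\|\sigma_{t-1}^\perp L_-(1\otimes\gamma_t)\|$. For all $t\ge0$,
\[
\text{\rm(a)}\quad\beta_t^2\le\frac{q^2}{n-3q},\qquad\qquad\text{\rm(b)}\quad\Tr(\nu_t-1\otimes\gamma_t)\le\frac{\gamma_t^\perp}{n-2q}.
\]
\end{lemma}

\begin{proof}
We have $\beta_0=0$. Assume (a) for $t$, so that $\beta_t^2\le q$. The operator $Z=(1\otimes\gamma_t^\perp)L_-^*(\sigma_t-\sigma_{t-1})$ has range projection $\nu_t-1\otimes\gamma_t$, and
\[
Z^*Z\ge(n-q-\beta_t^2)(\sigma_t-\sigma_{t-1}).
\]
Hence $\nu_t-1\otimes\gamma_t\le ZZ^*/(n-2q)$. As $\Tr(ZZ^*)\le\sum_i\gamma_t^\perp\lambda_i\lambda_i^*\gamma_t^\perp\le\gamma_t^\perp$, we get (b) for $t$.

We deduce (a) for $t+1$. If $n=N$, then $L_+L_-^*=0$ by \eqref{wenzl}. In this case $\Gamma_t=H_0\oplus H_2\oplus\dots\oplus H_{2t}$ and $\Sigma_t=H_1\oplus H_3\oplus\dots\oplus H_{2t+1}$, so $\beta_{t+1}=0$.

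Let $n<N$, so that $q\le1/n$. By Lemma \ref{invariant} and (b),
\[
L_-(1\otimes\sigma_t)L_-^*=\sum_i\lambda_i^*\sigma_t\lambda_i=\Tr(L_+^*\sigma_tL_+)\le\Tr\,\nu_t\le n\gamma_t+\frac{\gamma_t^\perp}{n-2q}.
\]
For $\eta\in\C^n\otimes\Sigma_t$ this gives
\[
\tfrac1n\|\gamma_tL_-\eta\|^2+(n-2q)\|\gamma_t^\perp L_-\eta\|^2\le\|\eta\|^2,
\]
and then by \eqref{rel},
\begin{equation}\label{key}
\|L_+\eta\|^2\ge\|\eta\|^2-q\|L_-\eta\|^2\ge(n-3q)\|\gamma_t^\perp L_-\eta\|^2.
\end{equation}
A homogeneous vector of positive degree in $\C^n\otimes\Gamma_{t+1}$ has the form $\xi=\sum e_i\otimes L_+\eta_i$, with $\eta_i\in\C^n\otimes\Sigma_t$. By \eqref{wenzl}, $\lambda_i^*L_+\eta_i\equiv-Q\lambda_iL_-\eta_i$ modulo $\Sigma_t$. Since also $\lambda_i\Gamma_t\subset\Sigma_t$,
\[
\sigma_t^\perp L_-\xi=-Q\sigma_t^\perp\sum_i\lambda_i\gamma_t^\perp L_-\eta_i.
\]
Using $\|L_+\|\le1$ and \eqref{key}, we find
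\[
\|\sigma_t^\perp L_-\xi\|^2\le q^2\sum_i\|\gamma_t^\perp L_-\eta_i\|^2\le\frac{q^2}{n-3q}\|\xi\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $R_{\le2t}$ and $R_{\le2t+1}$ be the projections on $\mc H$ which act on the multiplicity space as $1\otimes\gamma_t$ and $\nu_t$, and let $R_t$ be the successive differences. Then $R_{\le2t}$ commutes with $M_n$. By \eqref{va} and Lemma \ref{invariant}, $R_{\le2t+1}$ commutes with $\mc P$.

If $\xi$ is in the range of $1\otimes\gamma_t-\nu_{t-1}$, then $L_-\xi\perp\Sigma_{t-1}$, so $\|L_-\xi\|\le\beta_t\|\xi\|$. By \eqref{gap} and Lemma \ref{angles}(a), $\|P^\perp R_{2t}\|\le\theta$. Writing a $\mc P$-letter as $A=PAP+P^\perp A+PAP^\perp$, we get from Proposition \ref{ground} that
\[
\|R_{2t}AR_{2t}\|\le3\theta.
\]
For an $M_n$-letter $B$, Lemmas \ref{angles}(b) and \ref{cp} give
\[
\|R_{2t+1}BR_{2t+1}\|\le\frac{2q}{n-2q}\le3\theta.
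\]

Let $w$ be a word of length between $2$ and $k$. The range of $R_0$ is $\C^n\otimes1$, so $\|(\id\otimes\tau)(w)\|\le\|R_0wR_0\|$. An $M_n$-letter at either end commutes with $R_0$ and can be dropped. Lemma \ref{layers} then gives the bound $3\theta+\frac92k\theta^2$. We have $\theta\le2/(nN)$ unless $(n,N)=(2,4)$, and in that case the claimed bound exceeds $1$. With Lemma \ref{model}, this proves the upper bound.

For the lower bound, let $Y_r=\sum_a\lambda_a|_{H_r}\otimes v_a$ for even $r$ and $Y_r=\sum_a\lambda_a|_{H_r}\otimes v_a^*$ for odd $r$. For $x\in M_n$ we have $\sum_av_axv_a^*=\Tr\,x$. So \eqref{wenzl} gives
\begin{align*}
Y_0^*Y_0&=1,&Y_1^*xY_1&=\Tr\,x-q_1Y_0xY_0^*,\\
Y_2^*Y_2&=1-q_2Y_1Y_1^*,&Y_3^*Y_3&=n-q_3Y_2Y_2^*.
\end{align*}
Let $\Pi\in B(H_2)\otimes\mc P$ be the kernel projection of $Y_1Y_1^*$, and put
\[
W=(n-q_1)^{-1/2}\,Y_1Y_0,\qquad W'=(n-q_3)^{-1/2}\,Y_3Y_2\Pi.
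\]
The relations show that $W^*W=1$, $W'^*W'=\Pi$ and $W'W=0$. The tensors $\tau(v_{a_1}^*v_{a_2}\cdots v_{a_{2l}})$ are $O_N^+$-fixed, and $\Pi$ is a bounded strong limit of polynomials in $Y_1Y_1^*$. Hence $\id\otimes\tau$ sends $W$ and $W'$ to intertwiners $H_0\to H_2$ and $H_2\to H_4$. These vanish by Schur's lemma, so $W$ and $W'$ are centered.

Let $y=\operatorname{diag}(e^{2\pi\mathrm ij/n})$ and let $z$ be the cyclic shift. Then $y,z,yz$ are traceless. With $\delta=q_1/(n-q_1)=1/(nN-1)$ we have
\[
Y_1^*(yY_1Y_0+\delta Y_1Y_0y)=-q_1Y_0y+\delta(n-q_1)Y_0y=0.
\]
So the range of $yW+\delta Wy$ lies in that of $\Pi$. Lemmas \ref{lower} and \ref{model} complete the proof.
\end{proof}

\section{The free hyperoctahedral case}\label{sec:h}

Now let $u$ be the fundamental matrix of $H_N^+$. Put $p_{ai}=u_{ai}^2$ and $g_i=\sum_au_{ai}$. Each $g_i$ is a self-adjoint unitary, and $u_{ai}=p_{ai}g_i=g_ip_{ai}$. Let $\mc S$ be the von Neumann algebra generated by the projections $p_{ai}$, and let $\mc S_i\simeq\C^N$ be the span of the $i$-th column.

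The Haar state of a free wreath product, in particular of $H_N^+=\mathbb Z_2\wr_*S_N^+$, was computed by Fima and Troupel \cite[Theorem 3.2]{ft}. With rows and columns exchanged, their result says that $h$ restricts on $\mc S$ to the Haar state of $S_N^+$, and that
\begin{equation}\label{ft}
h(s_0g_{i_1}s_1\cdots g_{i_l}s_l)=0\qquad(l\ge1,\ s_t\in\mc S),
\end{equation}
provided $s_t\perp\mc S_{i_t}$ whenever $1\le t<l$ and $i_t=i_{t+1}$.

We first construct layers for $S_N^+$. Let $F_m^j\subset L^2(\mc S)$ be the span of the products $p_{a_1i_1}\cdots p_{a_mi_m}$ with $i_m=j$, and let $F_m^{ij}$ be the span of those which also have $i_1=i$. Put $F_0^j=0$. Since $\sum_ap_{ai}=1$, we have $F_{m-1}^j\subset F_m^{ij}\subset F_m^j$.

\begin{lemma}\label{perm}
Let $\delta=2/(N-2)$ and $m\ge1$.
\begin{enumerate}
\item The compression of left multiplication by $p_{ai}$ to $F_m^j\ominus F_m^{ij}$ is at most $(1+\delta)/N$.
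\item The sum over $i$ of the projections onto $F_m^{ij}\ominus F_{m-1}^j$ is at most $1+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is clear for $m=1$, because $F_1^{ij}=0$ for $i\ne j$. We fix $m\ge2$ and prove (1) for $m-1$ and (2) for $m$.

Let $V$ be the space of functions on $\{1,\dots,N\}^m$. Let $J_{2l-1}$ average over the $l$-th coordinate, and let $J_{2l}$ multiply by the indicator of $a_l=a_{l+1}$. Then $J_1,\dots,J_{2m-1}$ are Jones projections of index $N$, and they generate the algebra $\mc T$ of $S_N^+$-intertwiners of $V$ \cite{ban2}. Put
\[
f=1-J_2\vee\dots\vee J_{2m-2},\qquad f'=1-J_1\vee\dots\vee J_{2m-2}.
\]
Wenzl's recursion \cite{wen} reads $f-f'=\mu^{-1}fJ_1f$, where $\mu$ and $\mu'=1-1/(N\mu)$ are consecutive terms of the sequence $\mu_1=1$, $\mu_{l+1}=1-1/(N\mu_l)$. By induction all terms are at least $1/2$, and hence at least $1-2/N=1/(1+\delta)$.

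Let $\chi_a$ and $\chi'_a$ multiply by the indicators that the first, respectively the last, coordinate equals $a$. Then $\chi_a$ commutes with every $J_l$ except $J_1$, and $\chi_aJ_1\chi_a=\chi_a/N$. The same holds for $\chi'_a$ and $J_{2m-1}$. In particular
\begin{equation}\label{chi}
\chi_a(f-f')\chi_a=\frac1{N\mu}f\chi_a,\qquad\chi_af'\chi_a=\mu'f\chi_a.
\end{equation}

For $\xi,\eta\in V$ let $p(\xi,\eta)=\sum\xi(\mathbf a)\eta(\mathbf i)p_{a_1i_1}\cdots p_{a_mi_m}$. Since $f$ is a real symmetric intertwiner, $p(f\xi,\eta)=p(f\xi,f\eta)$. The orthogonality relations give
\begin{equation}\label{schur}
\langle p(\xi,\eta),p(\xi',\eta')\rangle=\sum_T\langle\xi,T\xi'\rangle\langle\eta,T\eta'\rangle,
\end{equation}
where $T$ runs over a real Hilbert--Schmidt orthonormal basis of $\mc T$.

Write $V_{ij}=\chi_i\chi'_jV$, so that $F_m^{ij}$ is spanned by $p(V,V_{ij})$. Taking $\xi\in J_lV$ with $2\le l\le2m-2$ deletes an inner factor or merges two adjacent factors. Hence $p((1-f)V,V_{ij})$ spans $F_{m-1}^{ij}$.

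A product of Jones projections can be reduced until the projection of highest index occurs at most once, and likewise for the lowest index \cite{jones}. So the compression of $T\in\mc T$ to $V_{ij}$ agrees with an element of the algebra generated by $1,J_2,\dots,J_{2m-2}$ which does not depend on $i,j$. It follows that $\langle\eta,T\eta'\rangle=c(T)\langle\eta,\eta'\rangle$ for $\eta\in fV_{ij}$ and $\eta'\in V_{ij}$. Summing over orthonormal bases of all the $fV_{ij}$ gives $c(T)=\Tr(fT)/\Tr f$. For such $\eta,\eta'$, the right side of \eqref{schur} therefore equals $\langle\xi,f\xi'\rangle\langle\eta,\eta'\rangle/\Tr f$.

Thus, up to a constant factor in the norm,
\begin{equation}\label{id1}
F_m^{ij}\ominus F_{m-1}^{ij}\simeq fV\otimes fV_{ij},
\end{equation}
and the component of $p(\xi,\eta)$ in this space is $f\xi\otimes f\eta$. The same argument, compressing by $\chi'_j$ alone, gives
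\begin{equation}\label{id2}
F_m^j\ominus F_{m-1}^j\simeq f'V\otimes f'\chi'_jV,
\end{equation}
with component $f'\xi\otimes f'\eta$.

In \eqref{id1}, $p_{ai}$ acts as $\chi_a\otimes1$. As $F_{m-1}^j$ is spanned by $p(J_1V,V_{ij})$, the subspace $F_{m-1}^j\ominus F_{m-1}^{ij}$ is the range of $(f-f')\otimes1$. So (1) follows from the first identity in \eqref{chi}.

In \eqref{id2}, the subspace $F_m^{ij}\ominus F_{m-1}^j$ is $f'V\otimes f'\chi_i\chi'_jV$. By the second identity in \eqref{chi}, its projection is $1\otimes f'\chi_if'/\mu'$. These projections add up to $1/\mu'$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}(1)]
Let $\mc Q=M_N(\mc S)$, $\mc R=\bigoplus_ie_{ii}\otimes\mc S_i$ and $g=\operatorname{diag}(g_i)$. Then $g$ commutes with $\mc R$, and $\widetilde{\mc P}=g\mc Qg$ contains $\mc P$. The entries of an alternating product of $\mc R$-centered elements of $\mc Q$ and $\widetilde{\mc P}$, with at least two factors, are sums of products as in \eqref{ft}. So $\mc Q$ and $\widetilde{\mc P}$ are free over $\mc R$.

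Decompose $L^2(\mc Q)$ into the spaces
\[
\mc L_{2m-2}=\bigoplus_{i,j}e_{ij}\otimes(F_m^{ij}\ominus F_{m-1}^j),\qquad\mc L_{2m-1}=\bigoplus_{i,j}e_{ij}\otimes(F_m^j\ominus F_m^{ij})\qquad(m\ge1).
\]
Each is a $D$-$\mc R$-bimodule, and $\mc L_0=\mc R$. Moreover $\mc L_{2m-2}\oplus\mc L_{2m-1}$ is a left $M_N$-module, and $\mc Q_m=\mc L_{2m-1}\oplus\mc L_{2m}$ is an $\mc R$-bimodule. Let $\delta=2/(N-2)$. By Lemmas \ref{perm}(2) and \ref{cp}, the compression of an $M_N$-letter to $\mc L_l$ has norm at most $\delta$ for even $l$. By Lemmas \ref{perm}(1) and \ref{cp}(1), the same holds for a centered contraction in $B(K)\otimes\mc R$ and odd $l$. Here we use that positive maps on the commutative algebra $\mc R$ are completely positive.

The $L^2$-space of $\mc Q*_{\mc R}\widetilde{\mc P}$ is the direct sum of the tensor products over $\mc R$ in which $L^2(\widetilde{\mc P})\ominus\mc R$ alternates with spaces $\mc Q_m$. Call the sum of the indices $m$ the \emph{weight} of such a product. Let $\mc V_d$ be the sum of the products of weight $d$ which do not begin with a $\mc Q_m$, the empty product $\mc R$ being included in $\mc V_0$. Let $R_t$ be the projection onto
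\[
\bigoplus_{l+2d=t}\mc L_l\otimes_{\mc R}\mc V_d.
\]
For odd $t$, $R_{\le t}$ commutes with $M_N$. For even $t$, its range is the sum of all the products of weight at most $t/2$. It then commutes with $\widetilde{\mc P}$, whose left action preserves the weight.

For even $t$ and an $M_N$-letter $B$, we have $\|R_tBR_t\|\le\delta$. For odd $t$, the range of $R_t$ lies in the products beginning with some $\mc Q_m$. So a $\mc P$-letter $A$ has the same compression by $R_t$ as its expectation onto $B(K)\otimes\mc R$, and $\|R_tAR_t\|\le\delta$.

The range of $R_0$ is $L^2(\widetilde{\mc P})$, which contains $D$, so $\|(\id\otimes\tau)(w)\|\le\|R_0wR_0\|$ for every word $w$. Drop any $\mc P$-letters at the ends of $w$ and apply Lemma \ref{layers}. For length at most $k$ we get the bound $\delta+k\delta^2/2\le4/N+8k/N^2$.

For the lower bound, note that $v_a^*v_a=\operatorname{diag}(p_{a1},\dots,p_{aN})$, and put $\rho=\sum_ae^{2\pi\mathrm ia/N}v_a^*v_a$. The unitaries $\rho,\dots,\rho^{N-1}\in\mc P$ are centered. Let $y=z$ be the cyclic shift, so that $y,z,yz$ have zero diagonal. Since $p_{ai}p_{aj}=0$ for $i\ne j$,
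\[
\sum_{l=0}^{N-1}\rho^{-l}y\rho^l=N\sum_av_a^*v_a\,y\,v_a^*v_a=0.
\]
Let $Z=\operatorname{diag}(\rho,\dots,\rho^{N-1})$, let $\iota\in\C^{N-1}$ be a constant unit vector, and put $W=Z\iota$ and $W'=(1-\iota\iota^*)Z^*$. These are centered, $W^*W=1$, $W'^*W'=1-WW^*$ and $W^*yW=-y/(N-1)$. So Lemma \ref{lower} applies with parameter $1/(N-1)$. Both assertions now follow from Lemma \ref{model}.
\end{proof}

\section{Infinite quantum invariant families}\label{sec:inf}

Let $X$ be an infinite family, and let $1_n\in M_N$ be the projection onto the first $n$ coordinates. A unitary which commutes with $X_r^{(N)}$ and $1_n$ commutes with the compression of $X_r^{(N)}$ and with its closure. Hence
\begin{equation}\label{corner}
W^*(X^{(n)})\subset1_nW^*(X^{(N)},1_n)1_n,
\end{equation}
and the right side is generated by the corners of the elements of $W^*(X^{(N)})$. In particular, the algebras $M^{(N)}$ generated by the entries of the resolvents of $X^{(N)}$ increase with $N$.

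Suppose that $X$ is $G$-invariant. We construct the invariant subalgebra as in \cite[Section 4.1]{cs}. For $4\le n\le N$ let $\tilde u=u\oplus1_{N-n}$, where $u$ is the fundamental matrix of $G_n$. Since $G_n\subset G_N$, there is a $\varphi$-preserving coaction of $G_n$ on $M^{(N)}$ which acts as $Y\mapsto\tilde u^tY\tilde u$ on $W^*(X^{(N)})$. If $n\le N'\le N$, then $\tilde u$ commutes with $1_{N'}$, so by \eqref{corner} this coaction extends the one on $M^{(N')}$. We obtain a coaction $\alpha_n$ on all of $M$.

The fixed point algebras $\mc B_n$ of the $\alpha_n$ decrease. By reverse martingale convergence, the expectations $E_n=(\id\otimes h)\alpha_n$ converge pointwise strongly to a $\varphi$-preserving conditional expectation $E$ onto $\mc B=\bigcap\mc B_n$, and $EE_n=E$.

\begin{proof}[Proof of Theorem \ref{infinite}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) follow from Theorem \ref{csfacts}, applied to the resolvents. Assume (1). There is nothing to prove for $n=1$, so let $n\ge2$, and let $w$ be an alternating product of centered elements of $W^*(X^{(n)},\mc B)$ and $M_n(\mc B)$.

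For large $N$, form $w_N$ by replacing each factor $A$ from the first algebra by $A-E_N[\tr A]$. The new factors are uniformly bounded and converge strongly to the old ones, so $w_N\to w$ strongly. All factors of $w_N$ are centered over $\mc B_N$. By \eqref{corner}, they lie alternately in $M_n(\mc B_N)$ and in the algebra $\mc X_n$ built from $X^{(N)}$ and $\mc B_N$. Theorem \ref{finite}, with the remark after Lemma \ref{model}, gives $\|E_N[\tr\,w_N]\|=O(1/N)$. Hence
\[
E[\tr\,w]=\lim_NE[\tr\,w_N]=\lim_NE\bigl[E_N[\tr\,w_N]\bigr]=0,
\]
which is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}(2)]
Sufficiency follows from Theorem \ref{csfacts}. For necessity, repeat the preceding proof with the expectations onto the diagonal. Since $1_n$ is diagonal, a centered $n\times n$ matrix remains centered when it is padded with zeros, so Theorem \ref{hyper}(1) applies to $w_N$. We find that $W^*(X^{(n)},\mc D)$ is free from $M_n(\mc B)$ over $\mc D$. By Theorem \ref{csfacts}, every finite subset of $W^*(X^{(n)})$ is $R$-cyclic.

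We have $(E\otimes\id)\alpha_n=E(\cdot)\otimes1$, also for $n<4$, where $\alpha_n$ is defined in the same way. So the $\mc B$-valued moments of order $k$ of the entries of such a subset, as functions of their $2k$ indices, are $H_n^+$-fixed vectors. They are thus $\mc B$-linear combinations of the functions $\delta_\pi$, where $\pi$ is a noncrossing partition with even blocks and $\delta_\pi$ indicates that the indices are constant on its blocks \cite[Section 2]{cs}. This property is preserved by nesting moments, and so passes to the cumulants.

On the cyclic indices $(i_k,i_1,i_1,i_2,\dots,i_{k-1},i_k)$, the function $\delta_\pi$ becomes $\delta_\sigma(i_1,\dots,i_k)$, where $\sigma$ is obtained from $\pi$ by identifying pairs of cyclically adjacent points. This partition is again noncrossing, so $\delta_\sigma$ is $S_n^+$-fixed. The determining series is therefore invariant under quantum permutations.
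\end{proof}

\begin{example}\label{ex:id}
Consider one self-adjoint matrix in a tracial space, with $\mc B=\C$. Write $D_c$ for dilation of measures by $c$. Suppose that $Y$ has law $\nu$ and is free from $M_N$, and that $n$ divides $N$. By \cite{ns}, the $n\times n$ corner of $Y$ is free from $M_n$ and has law $D_{n/N}(\nu^{\boxplus N/n})$. For unbounded $Y$ this follows by spectral truncation and the weak continuity of $\boxplus$ \cite{bv}.

Let $\mu$ be any freely infinitely divisible law on $\mathbb R$, and take $X^{(N)}$ free from $M_N$, with law $\mu_N=D_N(\mu^{\boxplus1/N})$. If $n$ divides $N$, its $n\times n$ corner is a copy of $X^{(n)}$. The inductive limit along $N=1!,2!,\dots$ is an infinite matrix which satisfies condition (3) of Theorem \ref{infinite}, and $x_{11}$ has law $\mu$. Conversely, if (3) holds with $\mc B=\C$, the same formula shows that the law $\mu$ of $x_{11}$ is freely infinitely divisible and that $X^{(N)}$ has law $\mu_N$. These invariant matrices are therefore parametrized by all the freely infinitely divisible laws. Bounded entries, as in \cite[Theorem 2]{cs}, allow only compactly supported ones.
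\end{example}

\section{Concluding remarks}\label{sec:end}

The two terms in Theorem \ref{finite} have different origins. The term $1/(nN)$ comes from a single reflection, which must occur at the middle letter of the word. The term $k/(nN)^2$ comes from one reflection in each half. This is why the leading term does not grow with the length. We have not tried to optimize the numerical constants.

The extremal words of Lemma \ref{lower} use matrix coefficients whose size grows with $k$. We do not know whether the term $k/(nN)^2$ is still needed for families whose fixed point algebra is $\C$.

Finally, the proofs in Section \ref{sec:inf} use the relation between different corners only through \eqref{corner}. They therefore apply unchanged to any other notion of compression of unbounded operators for which that inclusion holds.

\end{document}
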